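\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A direct proof of the upper bound for\\ interval edge-colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{interval $t$-coloring} of a graph is a proper edge-coloring that uses exactly the colors $1,\ldots,t$ and in which the colors at every vertex are consecutive. In 2023, Hollom, Portier and Versteegen and, independently, Hambardzumyan and Muradyan settled a conjecture of Axenovich by showing that $t\leq\frac{3|V(G)|-4}{2}$ for every interval $t$-coloring of a planar graph $G$. Both proofs cut the graph at edges whose color is not repeated and then combine estimates for the pieces. In this paper we give a proof with no decomposition and no induction: we choose two colors and apply Euler's inequality once, to the edges whose colors lie between them. The same choice gives the known bound $t\leq |V(G)|-1$ for outerplanar graphs.
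\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms can be found in \cite{West}. We write $V(G)$ for the vertex set and $E(G)$ for the edge set of a graph $G$. Given an edge-coloring of $G$, we denote by $S(v)$ the set of colors on the edges at a vertex $v$.

A proper edge-coloring of $G$ is an \emph{interval $t$-coloring} ($t\geq 1$) if its set of colors is exactly $\{1,\ldots,t\}$ and every $S(v)$ consists of consecutive integers. Let $\mathfrak{N}$ be the class of graphs that have such a coloring for some $t$, and for $G\in\mathfrak{N}$ let $W(G)$ be the largest such $t$. These colorings go back to Asratian and Kamalian \cite{AsrKam,AsrKamJCTB}, who obtained $W(G)\leq |V(G)|-1$ for triangle-free $G\in\mathfrak{N}$. For arbitrary $G\in\mathfrak{N}$, Kamalian \cite{KamDiss} obtained $W(G)\leq 2|V(G)|-3$, and Giaro, Kubale and Ma\l afiejski \cite{GKM} lowered this by one when $|V(G)|\geq 3$.

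For planar graphs, Axenovich \cite{Axen} established the bound $\frac{11}{6}|V(G)|$ in 2002 and conjectured that the correct coefficient is $\frac32$. In 2023, the sharp inequality $W(G)\leq\frac{3|V(G)|-4}{2}$ was proved by Hollom, Portier and Versteegen \cite{HPV}, whose proof was published in \cite{Note}, and independently by Hambardzumyan and Muradyan \cite{HM}, who also treated outerplanar graphs. Recently, Lin \cite{Lin} bounded $W(G)$ for $K_{r+1}$-free graphs by means of a discrete potential and the Takagi function. This longer argument shows in particular that the planar bound extends to $K_5$-free graphs of even order.

The two proofs from 2023 start from the same count. If each color other than $1$ and $t$ appears at least twice, then there are at least $2(t-1)$ edges, and Euler's inequality gives the result. The rest of the work concerns colors that appear only once. In \cite{HM}, the graph is cut at all edges with such colors, the intersections of consecutive pieces are determined, and the estimates for the pieces are summed. In \cite{HPV,Note}, which contain the shortest earlier proof known to us, a minimal counterexample is cut at one such edge. The two sides are shown to be smaller interval colorable graphs with two common vertices, and the bounds for them are added.

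In this paper we show that this second part can be omitted. We specify one range of colors in which no inner color appears only once, and for which the count above already gives the bound for the whole graph. That count is taken from \cite{HPV,Note,HM}, as is the observation that a vertex missing a color has all its colors on one side of it. Counts of the vertices whose intervals begin or end by a given color also occur in \cite{Lin}, and taking the last or first time a sequence reaches a line is a standard device. What is new, as far as we know, is the choice of the range in Lemma \ref{Range}.

\section{Main Results}

We rely on two textbook consequences of Euler's formula, the second only for outerplanar graphs, and on one lemma about interval colorings of arbitrary graphs.

\begin{lemma}[\cite{West}]\label{Euler}
If $H$ is planar and $|V(H)|\geq 3$, then $|E(H)|\leq 3(|V(H)|-2)$.
\end{lemma}

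\begin{lemma}[\cite{West}]\label{EulerOuter}
If $H$ is outerplanar and $|V(H)|\geq 2$, then $|E(H)|\leq 2|V(H)|-3$.
\end{lemma}

The idea of the next lemma is to discard as many of the lowest colors, and then of the highest colors, as we can while losing on average at least $\lambda$ vertices per color.

\begin{lemma}\label{Range}
Let a graph $G$ on $n$ vertices have an interval $t$-coloring with $t\geq 2$, and let $\lambda=\frac{n-2}{t-1}$. Then there are an integer $s\geq 1$ and a subgraph $H$ of $G$ such that
$$|E(H)|\geq 2s \qquad\text{and}\qquad |V(H)|\leq \lambda s+2.$$
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices, since deleting them only decreases $\lambda$. Let $p(c)$ be the number of vertices all of whose colors are smaller than $c$, and let $q(c)$ be the number of vertices all of whose colors are larger than $c$. Choose
\begin{align*}
&\text{the largest color $a<t$ with } p(a)\geq\lambda(a-1), \text{ and then}\\
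&\text{the smallest color $b>a$ with } q(b)\geq\lambda(t-b).
\end{align*}
This is possible because $1$ satisfies the first condition and $t$ satisfies the second. Let $s=b-a$, and let $H$ consist of the edges of colors $a,\ldots,b$ and their endpoints. The vertices counted by $p(a)$ and by $q(b)$ form two disjoint sets outside $H$, so
$$|V(H)|\leq n-p(a)-q(b)\leq n-\lambda(t-1-s)=\lambda s+2.$$

A color $c$ with $a<c<b$ fails both conditions. As every $S(v)$ is an interval, the number of vertices $v$ with $c\in S(v)$ is therefore
$$n-p(c)-q(c)>n-\lambda(c-1)-\lambda(t-c)=2,$$
and so at least two edges have color $c$. The colors $a$ and $b$ are also used, which gives $|E(H)|\geq 2(s-1)+2=2s$.
\end{proof}

The planar bound follows at once.

\begin{theorem}[\cite{HPV,Note,HM}]\label{Planar}
Every planar graph $G\in\mathfrak{N}$ on $n\geq 2$ vertices satisfies
$$W(G)\leq\frac{3n-4}{2}.$$
\end{theorem}

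\begin{proof}
Let $t=W(G)$. The bound is clear for $t=1$, so let $t\geq 2$ and take $\lambda$, $s$ and $H$ from Lemma \ref{Range}. The planar graph $H$ has at least two edges, and hence at least three vertices. By Lemma \ref{Euler},
$$2s\leq |E(H)|\leq 3(|V(H)|-2)\leq 3\lambda s.$$
Thus $\frac{n-2}{t-1}=\lambda\geq\frac23$, that is, $2t\leq 3n-4$.
\end{proof}

Replacing $3$ by a real number $k\geq 0$ in this proof gives the more general result of \cite[Section 4]{Note}: if $G\in\mathfrak{N}$ has $n$ vertices and $|E(H)|\leq k(|V(H)|-2)$ for all subgraphs $H$ on at least three vertices, then $W(G)\leq\frac{k}{2}(n-2)+1$.

For completeness, we recall Axenovich's examples \cite{Axen,Note}, which show that Theorem \ref{Planar} is sharp. Take vertices $u_i,v_i$ ($0\leq i\leq r$) and give the edge $u_iv_i$ color $3i+1$. For $1\leq i\leq r$, add the edges $u_{i-1}v_i$, $v_{i-1}u_i$ with color $3i-1$ and the edges $u_{i-1}u_i$, $v_{i-1}v_i$ with color $3i$. The resulting graph is planar, since it is built by repeatedly gluing a copy of $K_4$ along an edge. The coloring is proper, and
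$$S(u_i)=S(v_i)=\{3i-1,\ldots,3i+3\}\cap\{1,\ldots,3r+1\}.$$
So it is an interval coloring with $3r+1=\frac{3n-4}{2}$ colors, where $n=2r+2$.

The same subgraph $H$ also handles outerplanar graphs.

\begin{theorem}[\cite{HM}]\label{Outerplanar}
Every outerplanar graph $G\in\mathfrak{N}$ on $n\geq 2$ vertices satisfies
$$W(G)\leq n-1.$$
\end{theorem}

\begin{proof}
Again we may assume that $t=W(G)\geq 2$ and take $\lambda$, $s$ and $H$ from Lemma \ref{Range}. Lemma \ref{EulerOuter} gives $2s\leq 2|V(H)|-3$. Since $s$ is an integer, it follows that $s\leq |V(H)|-2\leq\lambda s$. Thus $\lambda\geq 1$, that is, $t\leq n-1$.
\end{proof}

A path on $n$ vertices, with its edges colored $1,\ldots,n-1$ in order, attains this bound.

\end{document}
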